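\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}_{0,0}(X,e)}
\newcommand{\Rat}{\mathrm{RatCurves}^e(X)}

\begin{document}

\title[Rational curves on hypersurfaces: a short proof]{Rational curves on
hypersurfaces of low degree: a short proof of rational connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harris and Starr showed that the spaces of rational curves on a general
hypersurface of degree $d$ in $\PP^n$ are rationally connected when
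$d\geq 3$ and $n\geq d^2+d+2$. We give a short, elementary proof, valid for
$d\geq 2$ and $n\geq d^2$. The induction on the degree of the curves is
replaced by the substitution $x\mapsto x^e$.
\end{abstract}

\maketitle

\tableofcontents

\section{Statement of results}\label{sec-results}

For a complex hypersurface $X\subset\PP^n$, let $\Mbar$ be the coarse moduli
space of genus $0$ stable maps to $X$ of degree $e$. It is projective
\cite[theorem 1]{FP}, and the smooth rational curves of degree $e$ on $X$
form an open subset $\Rat$. Harris, Roth and Starr established the
following.

\begin{thm}[{\cite[theorem 1.1, proposition 7.4]{HRS}}]\label{thm-HRS}
Let $n>2$ and $d<\frac{n+1}{2}$, and let $X\subset\PP^n$ be a general
hypersurface of degree $d$. For every $e\geq 1$, the space $\Mbar$ is
irreducible of dimension $(n+1-d)e+n-4$, and $\Rat$ is dense in it.
\end{thm}

When $d$ is small enough, one can also describe the birational geometry of
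these spaces. For $d\leq 2$ they are rational, by Kim and Pandharipande
\cite{KP}. Taking theorem~\ref{thm-HRS} as their starting point, Harris and
Starr \cite{HS} proved that they are rationally connected if $d\geq 3$ and
$n\geq d^2+d+2$; the journal version of their paper has the bound
$n\geq d^2+d+1$. From the same starting point, we give a short proof of
their theorem in the following stronger form.

\begin{thm}\label{thm-main}
Let $d\geq 2$ and $n\geq d^2$, and let $X\subset\PP^n$ be a general
hypersurface of degree $d$. Then $\Mbar$ is rationally connected for every
$e\geq 1$. In particular, it is a rationally connected compactification of
$\Rat$.
\end{thm}

Here an irreducible projective variety is \emph{rationally connected} if a
general pair of its points lies in the image of a morphism from $\PP^1$. In
both theorems, one dense open set of hypersurfaces serves for all $e$.

The range $n\geq d^2$ is already known. It follows from the work of Starr
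\cite{S} and of de Jong and Starr \cite{dJS} on rational simple
connectedness; see also DeLand \cite{D}. Those papers treat curves through
prescribed points as well, which we do not. Like \cite{HS}, they reach
curves of high degree by induction, gluing families of stable maps and
deforming the result.

Our proof uses no reducible curves. If $X=\{F=0\}$, a family of rational
curves on $X$ is given by a tuple of polynomials $G(x,t)$ with $F(G)=0$,
where $x$ is the coordinate on the curves and $t$ is the parameter. In
section~\ref{sec-gen} we give a rank condition on $G$ which allows the
curves at $t=0$ and $t=1$ to be moved independently. In
section~\ref{sec-degree} we observe that if a family of lines $G(x,t)$
satisfies the condition, then so does $G(x^e,t)$. Thus multiple covers of
lines settle every degree at once. In section~\ref{sec-lines} we construct
one such family of lines. Theorem~\ref{thm-HRS} enters only in
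section~\ref{sec-proof}, to ensure that the curves we have connected are
dense in $\Mbar$.

\subsection{Attributions}

Several ideas below are due to Harris and Starr. Our generating families of
lines are a variant of their very twisting families, the rank condition is
modeled on their $c$-generating linear systems of partial derivatives
\cite[section 7]{HS}, and the form in lemma~\ref{lem-quadric} is essentially
the one in \cite[section 6]{HS}. No result of \cite{HS} is assumed.
Proposition~\ref{prop-connect} is the usual argument for moving two points
of a very free curve \cite[section II.3]{K}, written in coordinates.
Lemma~\ref{lem-general} is a standard argument, used for linear subspaces by
Hochster and Laksov \cite{HL}. Starr \cite{S} also reaches the bound
$n\geq d^2$ starting from quadric surfaces, by gluing many of them. A
preprint of Wang \cite{W}, which we do not use, approaches rational
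connectedness through a linear model of the space of maps. As far as we
know, the use of lemma~\ref{lem-cover} in place of the induction and the
constructions in propositions~\ref{prop-explicit} and~\ref{prop-square} are
new.

\section{Generating families}\label{sec-gen}

We work over $\CC$ with the Zariski topology. Fix integers $d\geq 2$ and
$k\geq 2$. In section~\ref{sec-lines} we will take $k=d$ or $k=d^2$. The
following form of the implicit function theorem is all the deformation
theory we need.

\begin{lem}\label{lem-open}
Let $\Phi:A\to B$ be a polynomial map of finite dimensional vector spaces
whose derivative at $a\in A$ is surjective. For every open neighborhood
$\Omega$ of $a$, the set $\Phi(\Omega)$ contains an open neighborhood of
$\Phi(a)$.
\end{lem}

\begin{proof}
The map $\Phi$ is smooth on the open set where its derivative is surjective,
and smooth morphisms are open
\cite[proposition III.10.4, exercise III.9.1]{H}.
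\end{proof}

\begin{notat}\label{not-R}
For $a,b\geq 0$, let $R_{a,b}\subset\CC[x,t]$ be the space of polynomials of
degree at most $a$ in $x$ and at most $b$ in $t$. We identify it with
$H^0(\PP^1\times\PP^1,\OO(a,b))$. For subspaces $A,B\subset\CC[x,t]$, let
$A\cdot B$ be the span of all products, so that
$R_{a,b}\cdot R_{a',b'}=R_{a+a',b+b'}$.

Given a form $F$ of degree $d$ in $n+1$ variables and a tuple
$G\in R_{e,k}^{n+1}$, put
\[
J(F,G)=\operatorname{span}\{\partial_0F(G),\dots,\partial_nF(G)\}
\subset R_{(d-1)e,(d-1)k}.
\]
The derivative at $G$ of the map $R_{e,k}^{n+1}\to R_{de,dk}$,
$H\mapsto F(H)$, is $K\mapsto\sum_i K_i\,\partial_iF(G)$. Its image is
$J(F,G)\cdot R_{e,k}$.
\end{notat}

\begin{defn}\label{defn-gen}
Let $e\geq 1$. A tuple $G\in R_{e,k}^{n+1}$ is a \emph{generating family of
degree $e$} for $F$ if
\begin{enumerate}
\item $F(G)=0$, and
\item $J(F,G)\cdot R_{e-1,k-2}=R_{de-1,dk-2}$.
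\end{enumerate}
\end{defn}

Condition (2) asks for the surjectivity of a linear map whose matrix entries
are polynomials in the coefficients of $F$ and $G$. It is therefore an open
condition on $(F,G)$. Multiplying it by $R_{1,0}$ and by $R_{1,2}$ gives
\begin{equation}\label{eq-surj}
J(F,G)\cdot R_{e,k-2}=R_{de,dk-2},\qquad J(F,G)\cdot R_{e,k}=R_{de,dk}.
\end{equation}

\begin{lem}\label{lem-general}
If one form of degree $d$ in $n+1$ variables has a generating family of
degree $1$, then so does every form in a dense open set.
\end{lem}

\begin{proof}
Let $G$ be such a family for $F$. Consider the map
$(F',H)\mapsto(F',F'(H))$, where $F'$ is a form of degree $d$ and
$H\in R_{1,k}^{n+1}$. By the second equality in \eqref{eq-surj}, its
derivative at $(F,G)$ is surjective. Let $\Omega$ be the open set of pairs
satisfying condition (2). By lemma~\ref{lem-open}, the image of $\Omega$
contains $(F',0)$ for all $F'$ in an open neighborhood of $F$.
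\end{proof}

\begin{notat}\label{not-V}
Let $V_e\subset R_{e,0}^{n+1}$ be the locally closed set of tuples $f$ such
that $F(f)=0$ and the entries of $f$, as sections of $\OO_{\PP^1}(e)$, have
no common zero. Each $f\in V_e$ defines a morphism of degree $e$ from
$\PP^1$ to $X=\{F=0\}$.
\end{notat}

\begin{prop}\label{prop-connect}
Suppose that $F$ has a generating family $G$ of degree $e$. Then there is a
nonempty open set $W\subset V_e\times V_e$ such that for each
$(f_0,f_1)\in W$, some $H\in R_{e,k}^{n+1}$ satisfies
\[
F(H)=0,\qquad H(x,0)=f_0,\qquad H(x,1)=f_1.
\]
\end{prop}

\begin{proof}
The entries of $G$ have no common zero on $\PP^1\times\PP^1$. Indeed, since
$d\geq 2$, every $\partial_iF(G)$ would vanish at such a point, and by
condition (2) so would every section of $\OO(de-1,dk-2)$, which is
impossible. Hence $G(x,0)$ and $G(x,1)$ lie in $V_e$.

Let $q:R_{de,dk}\to R_{de,dk-2}$ be the linear map which divides by $t(t-1)$
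and discards the remainder. Define
\begin{align*}
\Psi:R_{e,k}^{n+1}&\longrightarrow
R_{e,0}^{n+1}\times R_{e,0}^{n+1}\times R_{de,dk-2},\\
H&\longmapsto\bigl(H(x,0),\,H(x,1),\,q(F(H))\bigr).
\end{align*}
The first two components form a surjective linear map with kernel
$t(t-1)R_{e,k-2}^{n+1}$. On this kernel, the derivative at $G$ of the third
component is
\[
t(t-1)K\longmapsto\sum_i K_i\,\partial_iF(G),
\]
which is surjective by the first equality in \eqref{eq-surj}. So the
derivative of $\Psi$ at $G$ is surjective. By lemma~\ref{lem-open}, the
image of $\Psi$ contains an open neighborhood $N$ of $(G(x,0),G(x,1),0)$.

Let $W$ be the set of $(f_0,f_1)\in V_e\times V_e$ with $(f_0,f_1,0)\in N$.
It is open and nonempty. Given $(f_0,f_1)\in W$, choose $H$ with
$\Psi(H)=(f_0,f_1,0)$. Since $q(F(H))=0$, the polynomial $F(H)$ has degree
at most $1$ in $t$. It vanishes at $t=0$ and at $t=1$, because
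$F(f_0)=F(f_1)=0$. Therefore $F(H)=0$.
\end{proof}

\section{Raising the degree}\label{sec-degree}

In this section we pass from lines to curves of any degree.

\begin{lem}\label{lem-cover}
If $G(x,t)$ is a generating family of degree $1$ for $F$, then for every
$e\geq 1$ the tuple $G(x^e,t)$ is a generating family of degree $e$ for $F$.
\end{lem}

\begin{proof}
Let $\theta$ be the endomorphism of the algebra $\CC[x,t]$ with
$\theta(x)=x^e$ and $\theta(t)=t$. Then $\theta(G)\in R_{e,k}^{n+1}$,
$F(\theta(G))=0$ and $J(F,\theta(G))=\theta(J(F,G))$. Hence
\begin{align*}
J(F,\theta(G))\cdot R_{e-1,k-2}
&=\theta\bigl(J(F,G)\cdot R_{0,k-2}\bigr)\cdot R_{e-1,0}\\
&=\theta(R_{d-1,dk-2})\cdot R_{e-1,0}=R_{de-1,dk-2}.
\end{align*}
The last equality holds because each integer from $0$ to $de-1$ is of the
form $ie+r$ with $0\leq i\leq d-1$ and $0\leq r\leq e-1$.
\end{proof}

\begin{rmk}
Although we do not need it, here is the cohomological reason for the lemma.
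If $g:\PP^1\times\PP^1\to X$ is the map given by $G$, the Euler and normal
bundle sequences identify condition (2) with the vanishing of
$H^1(g^*T_X\otimes\OO(-1,-2))$. This vanishing survives any degree $e$ cover
$c$ of the first factor, since $c_*\OO(-1)\cong\OO(-1)^{\oplus e}$.
\end{rmk}

\section{A generating family of lines}\label{sec-lines}

It remains to find one form with a generating family of degree $1$. The form
may be singular. It may also involve fewer than $n+1$ variables: we set the
unused entries of $G$ equal to $0$, which changes neither $F(G)$ nor
$J(F,G)$. We begin with a hypersurface containing a quadric surface.

\begin{lem}\label{lem-quadric}
There is a form $F_0$ of degree $d$ in $d^2$ variables which vanishes at
\[
Q(x,s)=(1,x,s,xs,0,\dots,0),
\]
and whose partial derivatives at $Q(x,s)$ are, up to sign, the $d^2$
monomials $x^is^j$ with $0\leq i,j\leq d-1$.
\end{lem}

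\begin{proof}
Each of these monomials is a product of $d-1$ factors taken from $1,x,s,xs$:
start with $d-1$ factors equal to $1$, multiply $i$ of them by $x$, and
multiply $j$ of them by $s$. So $x^is^j=m_{ij}(1,x,s,xs)$ for some monomial
$m_{ij}(u_0,u_1,u_2,u_3)$ of degree $d-1$. Introduce a variable $z_{ij}$ for
each of the $d^2-4$ pairs $(i,j)$ with $\max(i,j)\geq 2$, and put
\[
F_0=u_0^{d-2}(u_0u_3-u_1u_2)+\sum z_{ij}\,m_{ij}(u_0,u_1,u_2,u_3).
\]
Both $u_0u_3-u_1u_2$ and all the $z_{ij}$ vanish at $Q$. Thus $F_0(Q)=0$,
the derivatives with respect to $u_0,u_1,u_2,u_3$ are $xs,-s,-x,1$, and the
derivative with respect to $z_{ij}$ is $x^is^j$.
\end{proof}

\begin{prop}\label{prop-explicit}
Let $n\geq d^2+d+1$ and $k=d$. Then some form of degree $d$ in $n+1$
variables has a generating family of degree $1$.
\end{prop}

\begin{proof}
Adjoin $d+2$ variables $v,w,y_0,\dots,y_{d-1}$ to those of $F_0$, and put
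\[
F=F_0+\sum_{i=0}^{d-1}y_i\,v^{d-1-i}w^i.
\]
Define $G$ by substituting $Q(x,t^{d-1})$ for the variables of $F_0$, and
setting $v=t^d$, $w=xt^d$ and $y_i=0$. Its entries lie in $R_{1,d}$, and
$F(G)=0$. The space $J(F,G)$ is spanned by the monomials
\[
x^it^{j(d-1)},\qquad 0\leq i\leq d-1,\quad 0\leq j\leq d.
\]
Those with $j<d$ come from lemma~\ref{lem-quadric}, and those with $j=d$ are
the derivatives with respect to the $y_i$. Each integer from $0$ to $d^2-2$
is of the form $j(d-1)+r$ with $0\leq j\leq d$ and $0\leq r\leq d-2$.
Therefore $J(F,G)\cdot R_{0,d-2}=R_{d-1,d^2-2}$.
\end{proof}

\subsection{Lowering the bound}

Proposition~\ref{prop-explicit} suffices for the theorem of Harris and
Starr, and a reader who wants only that theorem can go on to
section~\ref{sec-proof}. To reach $n\geq d^2$, we adjoin a single variable
to $F_0$.

\begin{prop}\label{prop-square}
Let $k=d^2$. The form $F=F_0+y^d$ in $d^2+1$ variables has a generating
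family of degree $1$.
\end{prop}

\begin{proof}
Put $P=Q(x,t^k)\in R_{1,k}^{d^2}$ and $\gamma=(1+xt)(1+t^{k-d})\in R_{1,k}$.
Let $\Omega$ be the open set of $H\in R_{1,k}^{d^2}$ such that
\begin{equation}\label{eq-gamma}
\bigl(J(F_0,H)+\CC\gamma^{d-1}\bigr)\cdot R_{0,k-2}=R_{d-1,dk-2}.
\end{equation}

We first show that $P\in\Omega$. By lemma~\ref{lem-quadric}, the space
$J(F_0,P)$ is spanned by the $x^it^{jk}$ with $0\leq i,j\leq d-1$. So
$J(F_0,P)\cdot R_{0,k-2}$ contains every monomial of $R_{d-1,dk-2}$ whose
exponent of $t$ is not congruent to $-1$ modulo $k$. The remaining monomials
are the $x^it^{jk-1}$ with $0\leq i\leq d-1$ and $1\leq j\leq d-1$. Now
\[
\gamma^{d-1}=\sum_{i,j=0}^{d-1}\binom{d-1}{i}\binom{d-1}{j}
x^i\,t^{jk-(jd-i)}.
\]
The numbers $jd-i$ are $d^2=k$ consecutive integers, so the exponents of $t$
in this sum are distinct modulo $k$. Given $(i,j)$ with $j\geq 1$, let
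$r=jd-i-1$, so that $0\leq r\leq k-2$. Exactly one term of $t^r\gamma^{d-1}$
has exponent of $t$ congruent to $-1$, and that term is a nonzero multiple
of $x^it^{jk-1}$. This supplies the remaining monomials, so $P\in\Omega$.

Next, $J(F_0,P)\cdot R_{1,k}=R_{d,dk}$, so the map $H\mapsto F_0(H)$ has
surjective derivative at $P$. By lemma~\ref{lem-open}, the image of $\Omega$
contains an open neighborhood of $0$ in $R_{d,dk}$. Such a neighborhood
contains a nonzero multiple of $\gamma^d$. Hence there are $H\in\Omega$ and
$c\in\CC^*$ with $F_0(H)=-(c\gamma)^d$.

The tuple $G=(H,c\gamma)$ satisfies $F(G)=0$ and
$J(F,G)=J(F_0,H)+\CC\gamma^{d-1}$. By \eqref{eq-gamma}, it is a generating
family of degree $1$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

Let $d\geq 2$ and $n\geq d^2$. Then $n\geq 2d$, so theorem~\ref{thm-HRS}
applies. By proposition~\ref{prop-square}, or by
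proposition~\ref{prop-explicit} if $n\geq d^2+d+1$, some form in $n+1$
variables has a generating family of degree $1$. By lemma~\ref{lem-general},
a general form has one. Fix such an $F$ for which $X=\{F=0\}$ also satisfies
the conclusion of theorem~\ref{thm-HRS}. This choice does not depend on $e$.

Now let $e\geq 1$ and write $M=\Mbar$. By lemma~\ref{lem-cover}, the form
$F$ has a generating family of degree $e$. Let $W\subset V_e\times V_e$ be
the nonempty open set of proposition~\ref{prop-connect}, and let
$\rho:V_e\to M$ be the morphism sending a tuple to the stable map it
defines.

The set $V_e$ is cut out by $de+1$ equations in an open subset of
$R_{e,0}^{n+1}$. So each of its irreducible components has dimension at
least
\[
(n+1)(e+1)-(de+1)=\dim M+4.
\]
Two tuples in the same fiber of $\rho$ differ by a scalar and an
automorphism of $\PP^1$, so the fibers have dimension at most $4$. Since $M$
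is irreducible, every component of $V_e$ dominates $M$, and hence every
component of $V_e\times V_e$ dominates $M\times M$. The constructible set
$(\rho\times\rho)(W)$ is therefore dense, and it contains a dense open
subset of $M\times M$.

A general pair of points of $M$ is thus of the form $(\rho(f_0),\rho(f_1))$
with $(f_0,f_1)\in W$. Choose $H$ as in proposition~\ref{prop-connect}. The
set of $t\in\AAA^1$ for which $H(x,t)\in V_e$ is open and contains $0$ and
$1$. Since $M$ is projective, the map $t\mapsto\rho(H(x,t))$ extends from
this set to a morphism $\PP^1\to M$, whose image contains $\rho(f_0)$ and
$\rho(f_1)$. So $M$ is rationally connected. By theorem~\ref{thm-HRS} it
contains $\Rat$ as a dense open subset. This proves
theorem~\ref{thm-main}. \qed

\end{document}
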